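# Algebraic numbers of bounded house in composita of solvable fields

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

The subject of this paper is a finiteness question of Bombieri and Zannier. A field of algebraic numbers has the *Northcott property* (N) if it contains only finitely many elements of Weil height at most $B$, for every $B$. Let $K$ be a number field and let $K^{(d)}$ be the compositum of its extensions of degree at most $d$. Bombieri and Zannier [BZ] proved (N) for the maximal abelian subextension of $K^{(d)}/K$, and asked whether $K^{(d)}$ itself has (N). A positive answer was announced in [Ca], but the later articles [MTWY] and [Ka] record the question as open, even for $\mathbb{Q}^{(3)}$.

We do not settle this question. We prove its analogue for the house, a weaker finiteness property, for several classes of non-abelian subfields of $K^{(d)}$. The main class is defined by its Galois group alone, with no hypothesis on ramification.

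For a finite subset $S$ of a number field $L$, put
$$
h(S)=\sum_v \frac{[L_v:\mathbb{Q}_v]}{[L:\mathbb{Q}]}\,\log\max\big(1,\max_{x\in S}|x|_v\big).
$$
Thus $h(\{\alpha\})$ is the Weil height $h(\alpha)$. We write $h^*(\alpha)=h(S)$ when $S$ is the set of all conjugates of $\alpha$ over $\mathbb{Q}$. If $\alpha$ is a non-zero algebraic integer, then $h^*(\alpha)$ is the logarithm of its *house*, the largest modulus of a conjugate.

We say that a field has (N\*) if it contains only finitely many $\alpha$ with $h^*(\alpha)\le B$, for every $B$. Since $h\le h^*$, property (N) implies (N\*). In turn, (N\*) implies that the full ring of integers has only finitely many elements of bounded house.

We measure ramification by
$$
\delta(L/K)=\frac{\log N\mathfrak{d}_{L/K}}{[L:\mathbb{Q}]},
$$
where $\mathfrak{d}_{L/K}$ is the relative discriminant. Our basic inequality is the following.

**Theorem 1.** *Let $L/K$ be a Galois extension of number fields of degree $n$. Suppose that its group has exponent dividing $m$ and is solvable of derived length at most $\ell$. If $L=K(S)$ for a finite set $S$ stable under $\operatorname{Gal}(L/K)$, then*
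$$
\delta(L/K)\le \log(mn)+2m^{\ell}(\log_2 n)\,h(S). \tag{1}
$$

Silverman's inequality [Si] gives $\delta(L/K)\le\log n+2(n-1)h(\alpha)$ when $L=K(\alpha)$. It underlies Widmer's criterion [Wi] for (N). For fixed $m$ and $\ell$, inequality (1) replaces the factor $n$ by $\log n$, at the price of using the height of the set of conjugates.

The order $\log n$ is best possible. Let $p_j$ be the $j$-th prime and take $S=\{\pm\sqrt{p_1},\dots,\pm\sqrt{p_k}\}$. Then $n=2^k$ and $h(S)=\frac12\log p_k$, while $\delta(L/\mathbb{Q})\ge(\frac12+o(1))k\log p_k$.

Theorem 1 follows from the classical determinant argument once the following algebraic statement is known.

**Theorem 2.** *Let $L/K$, $n$, $m$, $\ell$ and $S$ be as in Theorem 1, and suppose that $K$ contains the $m$-th roots of unity. Then $L$ is spanned over $K$ by the products of at most $m^{\ell}\log_2 n$ elements of $S$.*

For a finite group $G$ acting linearly on a rational function field, the corresponding quantity is the spanning degree of Blum-Smith and Derksen [BD]. They bound it by $|G|-1$ for every $G$.

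Our main application is to linearly disjoint families.

**Theorem 3.** *Let $K_1,K_2,\dots$ be linearly disjoint solvable Galois extensions of a number field $K$, each of degree at most $d$. Let $M/K$ be abelian of finite exponent, and let $L=MK_1K_2\cdots$. There is a constant $c>0$, depending only on $K$, $d$ and the exponent of $M/K$, such that*
$$
h^*(\alpha)\ge c\log\log\big(3[K(\alpha):K]\big)-1\qquad\text{for all }\alpha\in L .
$$
*In particular, $L$ has* (N\*).

The numbers $\sqrt{p_1}+\dots+\sqrt{p_k}$ show that the double logarithm cannot be improved.

**Corollary 3.1.** *Take any family of cubic and quartic fields, with Galois groups $S_3$ or $S_4$, whose discriminants are independent in $\mathbb{Q}^\times/\mathbb{Q}^{\times2}$. The compositum of their Galois closures and $\mathbb{Q}^{(2)}$ contains only finitely many algebraic integers of house at most $B$, for every $B$.*

The closest earlier result is due to Man, Technau, Widmer and Yatsyna [MTWY]. They prove a lower bound of the same shape for linearly disjoint fields of bounded prime degree. Their theorem concerns the Weil height and does not require the Galois closures to be disjoint, and in these respects it is stronger. However, it applies only to the ring generated by the rings of integers of the individual fields. When the fields share ramified primes, that ring can be far from the maximal order. Theorem 3 covers the maximal order, and indeed the whole field.

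Linear disjointness can be dropped if each prime ramifies in few members of the family.

**Theorem 4.** *Let $K_1,K_2,\dots$ be solvable Galois extensions of a number field $K$, each of degree at most $d$, and let $M/K$ be abelian of finite exponent. Let $\nu(\mathfrak{p})$ be the number of $K_i$ in which the prime $\mathfrak{p}$ of $K$ ramifies. If $\nu(\mathfrak{p})=o(\log N\mathfrak{p})$ as $N\mathfrak{p}\to\infty$, then $MK_1K_2\cdots$ has* (N\*).

Kala [Ka] proves the stronger property (N) for certain sparsely ramified non-abelian subfields of $\mathbb{Q}^{(3)}$ and $\mathbb{Q}^{(4)}$. As in [BZ], [Ca] and [Ka], our proof bounds the ramified primes and then applies a finiteness statement for restricted ramification.

Our last theorem treats a family to which Theorems 3 and 4 are not known to apply.

**Theorem 5.** *Let $L$ be the compositum of $\mathbb{Q}^{(2)}$ and all cubic fields whose discriminant is a prime up to sign, and let $\epsilon>0$. If $\alpha\in L$ and the prime $p$ ramifies in $\mathbb{Q}(\alpha)$, then*
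$$
h^*(\alpha)\ge\Big(\frac1{18}-\epsilon\Big)\log p-O_\epsilon(1).
$$
*Consequently $L$ has* (N\*).

The proof uses the bound of Ellenberg and Venkatesh [EV] for $3$-torsion in class groups.

Two obstacles separate these results from the original question. First, our basis uses many conjugates of $\alpha$, and $h^*(\alpha)$ can be as large as $[\mathbb{Q}(\alpha):\mathbb{Q}]\,h(\alpha)$. Second, (1) is useful only when $\delta(L/K)$ is large compared with $\log n$, and we have no such comparison for general subfields of $\mathbb{Q}^{(3)}$.

*Conventions and Notation.* The absolute value $|\cdot|_v$ extends the usual real or $p$-adic one, and $N\mathfrak{a}$ is the absolute norm of a fractional ideal. Ramification refers to finite primes. We take $m\ge2$ and $\ell\ge1$. For subspaces $U,W$ of a field, $UW$ is the span of the products $uw$, and $W^r$ is the $r$-fold product. Products of elements of $S$ may have repeated factors, and the empty product is $1$.

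## 2. Properties of heights and discriminants

We collect some standard facts. For a tower $K\subset F\subset L$ of number fields,
$$
\delta(L/K)=\delta(L/F)+\delta(F/K), \tag{2}
$$
and all three terms are non-negative. If $\zeta$ is an $m$-th root of unity, then the different of $K(\zeta)/K$ divides $m\zeta^{m-1}$. Hence
$$
\delta(K(\zeta)/K)\le\log m. \tag{3}
$$

Let $L/K$ be Galois of degree $n$. A prime of $K$ with ramification index $e\ge2$ divides $\mathfrak{d}_{L/K}$ to order at least $n(1-1/e)\ge n/2$. Therefore
$$
\delta(L/K)\ge\frac{1}{2[K:\mathbb{Q}]}\sum_{\mathfrak{p}\text{ ramified in }L}\log N\mathfrak{p}. \tag{4}
$$

**Lemma 6.** *Let $T$ be a finite set of primes of $K$.*

(i) *An abelian extension of $K$ of exponent dividing $m$, unramified outside $T$, has degree at most $c(K,m)\,m^{|T|}$.*

(ii) *The compositum of all Galois extensions of $K$ that are unramified outside $T$, of exponent dividing $m$ and of derived length at most $\ell$, is a number field.*

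*Proof.* (i) It suffices to consider finite extensions. The fixed field of the subgroup generated by the inertia groups lies in the narrow Hilbert class field of $K$. By local class field theory, the inertia group at $\mathfrak{p}$ is a quotient of $\mathcal{O}_\mathfrak{p}^\times/(\mathcal{O}_\mathfrak{p}^\times)^m$. This group is finite, and its order is at most $m$ when $\mathfrak{p}\nmid m$.

(ii) The compositum has the same three properties. Its maximal abelian subextension is finite by (i). Replace $K$ by that field and use induction on $\ell$. ∎

The next lemma is the determinant argument of [Si], applied to a basis of products.

**Lemma 7.** *Let $L/K$ be a Galois extension of number fields of degree $n$, and let $S\subset L$ be finite and stable under $\operatorname{Gal}(L/K)$. If the products of at most $r$ elements of $S$ span $L$ over $K$, then*
$$
\delta(L/K)\le\log n+2r\,h(S).
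$$

*Proof.* We may assume that $r$ is an integer. Let $\mathfrak{a}$ be the fractional ideal of $L$ generated by $1$ and $S$. For an embedding $\tau:K\to\mathbb{C}$, choose an extension $\sigma$ to $L$ and put
$$
R_\tau=\max\big(1,\max_{x\in S}|\sigma x|\big).
$$
Since $S$ is stable, $R_\tau$ does not depend on $\sigma$. Separating the infinite and finite places gives
$$
[L:\mathbb{Q}]\,h(S)=n\sum_\tau\log R_\tau-\log N\mathfrak{a}. \tag{5}
$$

Choose a $K$-basis $b_1,\dots,b_n$ among the given products. Let $g_1,\dots,g_n$ be the elements of $\operatorname{Gal}(L/K)$, and set $\Delta=\det(g_ib_j)^2\in K^\times$. Every $b_j$ lies in $\mathfrak{a}^r$, so
$$
\Delta\in N_{L/K}(\mathfrak{a})^{2r}\,\mathfrak{d}_{L/K}.
$$
Indeed, after localizing at a prime of $K$, the ideal $\mathfrak{a}^r$ has a generator $\beta$. Then $\Delta$ is $N_{L/K}(\beta)^2$ times the discriminant of $n$ integral elements.

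Hadamard's inequality gives $|\tau\Delta|\le n^nR_\tau^{2rn}$. It follows that
$$
\log N\mathfrak{d}_{L/K}+2r\log N\mathfrak{a}\le\log|N_{K/\mathbb{Q}}\Delta|\le[L:\mathbb{Q}]\log n+2rn\sum_\tau\log R_\tau .
$$
Divide by $[L:\mathbb{Q}]$ and use (5). ∎

## 3. Proof of Theorem 1 and Theorem 2

The main point is that a bounded power of a Galois-stable subspace contains a radical. The bound does not depend on the order of the group.

**Lemma 8.** *Let $E/F$ be a finite Galois extension whose group $H$ has exponent dividing $m$ and derived length at most $\ell$. Suppose that $F$ contains the $m$-th roots of unity. Let $W\subset E$ be an $H$-stable $F$-subspace with $F\subsetneq W$. Then $W^{m^{\ell-1}}$ contains an element $x$ with $x\notin F$ and $x^m\in F$.*

*Proof.* We use induction on $\ell$. Let $A=H^{(\ell-1)}$ be the $(\ell-1)$-th derived subgroup. It is abelian and normal, and $A=H$ when $\ell=1$.

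Since $F$ contains the $m$-th roots of unity, $W$ is spanned by common eigenvectors of $A$. As $W\ne F$, one of them, say $x$, is not in $F$. Its eigenvalues are $m$-th roots of unity, so $x^m\in E^A$.

If $x^m\in F$, we are done, because $1\in W$ gives $W\subset W^{m^{\ell-1}}$. This always happens when $\ell=1$.

Otherwise $\ell\ge2$, and $W_1=W^m\cap E^A$ contains $F$ and the element $x^m\notin F$. The space $W_1$ is stable under $\operatorname{Gal}(E^A/F)=H/A$, which has derived length at most $\ell-1$. By induction, the required element lies in $W_1^{m^{\ell-2}}\subset W^{m^{\ell-1}}$. ∎

*Proof of Theorem 2.* Let $V$ be the $K$-span of $1$ and $S$, and put $a=m^\ell$. We construct fields
$$
K=F_0\subsetneq F_1\subsetneq\dots\subsetneq F_s=L\qquad\text{with}\qquad F_j\subset V^{ja},
$$
where $V^0=K$.

Suppose that $F_j\ne L$ has been constructed. The group $H=\operatorname{Gal}(L/F_j)$ has exponent dividing $m$ and derived length at most $\ell$. The $F_j$-space $W=F_jV$ is $H$-stable, and it is larger than $F_j$ because $S$ generates $L$.

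Since $F_j$ is a field, we have $W^r=F_jV^r$ for every $r$. Lemma 8 therefore provides
$$
x\in F_jV^{m^{\ell-1}}\qquad\text{with}\qquad x\notin F_j,\quad x^m\in F_j .
$$
Put $F_{j+1}=F_j(x)$. Using $F_jF_j=F_j$ once more, we find that
$$
F_{j+1}=\sum_{i=0}^{m-1}F_jx^i\subset F_jV^{(m-1)m^{\ell-1}}\subset V^{ja}V^{a}=V^{(j+1)a}.
$$
The degree at least doubles at each step. Hence $s\le\log_2n$ and $L=V^{sa}$. ∎

*Proof of Theorem 1.* Let $\zeta$ be a primitive $m$-th root of unity, and put $K'=K(\zeta)$ and $L'=L(\zeta)$. The group $\operatorname{Gal}(L'/K')$ embeds in $\operatorname{Gal}(L/K)$ and preserves $S$, and $L'=K'(S)$. Theorem 2 and Lemma 7 give
$$
\delta(L'/K')\le\log n+2m^\ell(\log_2n)\,h(S).
$$
By (2) and (3),
$$
\delta(L/K)\le\delta(L'/K)\le\delta(L'/K')+\log m .
$$
This proves (1). ∎

## 4. Composita of solvable extensions

Let $L=MK_1K_2\cdots$ be as in Theorem 3 or Theorem 4, where we may assume $d\ge2$. Let $m$ be the product of $d!$ and the exponent of $M/K$. Every finite Galois subextension of $L/K$ has exponent dividing $m$ and derived length at most $d$. The positive constants $c_1,c_2,\dots$ below depend only on $K$, $d$ and $m$.

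Fix $\alpha\in L$ and let $S$ be the set of its conjugates over $K$, so that $h(S)\le h^*(\alpha)$. Put
$$
E=K(S),\qquad G=\operatorname{Gal}(E/K),\qquad n=|G| .
$$
Choose $s\ge1$ and a finite subextension $M_0$ of $M/K$ with $E\subset M_0K_1\cdots K_s$. Let $\Gamma$ be the Galois group of this compositum over $K$.

### 4.1. Linearly disjoint families

We first show that $G$ has a large abelian quotient.

**Lemma 9.** *If the $K_i$ are linearly disjoint over $K$, then $|G|\le|G^{\mathrm{ab}}|^{1+\log_2d}$.*

*Proof.* For $1\le i\le s$, let $\Gamma_i$ be the normal subgroup of $\Gamma$ that fixes every $K_j$ with $j\ne i$. By linear disjointness, $\Gamma$ maps onto $\prod_i\operatorname{Gal}(K_i/K)$. The kernel of this map lies in each $\Gamma_i$, so the $\Gamma_i$ generate $\Gamma$.

Every commutator fixes $M_0$. If $i\ne j$, then $[\Gamma_i,\Gamma_j]\subset\Gamma_i\cap\Gamma_j$ also fixes $K_1,\dots,K_s$, so it is trivial. For the same reason, $[\Gamma_i,\Gamma_i]$ embeds in $\operatorname{Gal}(K_i/K)$ and has order at most $d$.

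Let $G_i$ be the image of $\Gamma_i$ in $G$. Choose a minimal set $I$ such that the $G_i$ with $i\in I$ generate $G$, and put $k=|I|$. These subgroups commute with one another, so
$$
|[G,G]|\le\prod_{i\in I}|[G_i,G_i]|\le d^k .
$$

For $i\in I$, the quotient of $G$ by $\prod_{j\in I\setminus\{i\}}G_j$ is non-trivial and solvable. Hence $G$ has a linear character $\chi_i$ that is non-trivial on $G_i$ and trivial on $G_j$ for all $j\in I\setminus\{i\}$. The products of the $\chi_i$ over the subsets of $I$ are distinct, so $|G^{\mathrm{ab}}|\ge2^k$. Thus $|[G,G]|\le|G^{\mathrm{ab}}|^{\log_2d}$. ∎

*Proof of Theorem 3.* Let $t$ be the number of primes of $K$ that ramify in $E$. Lemma 9 and Lemma 6 (i) give
$$
\log n\le c_1(t+1). \tag{6}
$$

Put $D=[K:\mathbb{Q}]$. At most $Dx$ prime ideals of $K$ have norm at most $x$. So the $j$-th ramified prime, in order of norm, has norm at least $j/D$. For $t\ge1$, inequality (4) and the bound $t!\ge(t/3)^t$ yield
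$$
\delta(E/K)\ge\frac{t}{2D}\log\frac{t}{3D}.
$$
On the other hand, Theorem 1 and (6) give
$$
\delta(E/K)\le c_2(t+1)\big(1+h^*(\alpha)\big).
$$
It follows that $\log(t+1)\le c_3(1+h^*(\alpha))$, and this also holds when $t=0$. By (6) again,
$$
\log\log(3n)\le c_4\big(1+h^*(\alpha)\big).
$$

Since $n\ge[K(\alpha):K]$, the stated inequality holds with $c=1/c_4$. A bound for $h^*(\alpha)$ therefore bounds both the degree and the Weil height of $\alpha$, and Northcott's theorem gives (N\*). ∎

*Proof of Corollary 3.1.* Let $K_i$ be the Galois closures, and let $D_i$ be the discriminants of the given fields. We prove by induction that $K_1,\dots,K_s$ are linearly disjoint.

Suppose that $K_1,\dots,K_{s-1}$ are linearly disjoint. The maximal abelian subfield of their compositum is then $\mathbb{Q}(\sqrt{D_1},\dots,\sqrt{D_{s-1}})$, which does not contain $\sqrt{D_s}$. Every proper normal subgroup of $S_3$ or $S_4$ consists of even permutations. So every Galois subfield of $K_s$ other than $\mathbb{Q}$ contains $\sqrt{D_s}$. Hence $K_s\cap K_1\cdots K_{s-1}=\mathbb{Q}$.

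Now apply Theorem 3 with $M=\mathbb{Q}^{(2)}$ and $d=24$. ∎

### 4.2. Sparsely ramified families

Here we apply Theorem 1 over a base field chosen for one prime at a time.

*Proof of Theorem 4.* Let $\mathfrak{p}\nmid m$ be a prime of $K$ that ramifies in $E$, with $\nu(\mathfrak{p})$ finite. Let $J\subset G$ be the subgroup generated by the inertia groups above $\mathfrak{p}$, and put $F=E^J$.

The corresponding subgroup of $\Gamma$ maps onto $J$. It acts trivially on each $K_i$ that is unramified at $\mathfrak{p}$. Its image in $\operatorname{Gal}(M_0/K)$ is a tame inertia group, of order at most $m$. Therefore
$$
|J|\le m\,d^{\nu(\mathfrak{p})}.
$$

The prime $\mathfrak{p}$ is unramified in $F$, so every prime $\mathfrak{q}$ of $F$ above it ramifies in $E$. Moreover, $\sum_{\mathfrak{q}\mid\mathfrak{p}}\log N\mathfrak{q}=[F:K]\log N\mathfrak{p}$. Applying (4) and Theorem 1 to $E/F$, we obtain
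$$
\frac{\log N\mathfrak{p}}{2[K:\mathbb{Q}]}\le\delta(E/F)\le c_5\big(1+\nu(\mathfrak{p})\big)\big(1+h^*(\alpha)\big).
$$

Suppose that $h^*(\alpha)\le B$. Since $\nu(\mathfrak{p})=o(\log N\mathfrak{p})$, the extension $E/K$ is unramified outside a finite set that does not depend on $\alpha$. By Lemma 6 (ii), all such $\alpha$ lie in one number field. Northcott's theorem shows that there are finitely many. ∎

## 5. Cubic fields of prime discriminant

For an odd prime $p$, put $p^*=(-1)^{(p-1)/2}p$ and $k_p=\mathbb{Q}(\sqrt{p^*})$. Let $H_p$ be the maximal unramified abelian extension of $k_p$ of exponent dividing $3$. It is Galois over $\mathbb{Q}$ and is ramified only at $p$, with index $2$.

By class field theory,
$$
J_p=\operatorname{Gal}(H_p/\mathbb{Q})=A_p\rtimes\{1,\tau\},\qquad |A_p|=|\mathrm{Cl}(k_p)[3]|,
$$
where $\tau$ acts on $A_p$ by inversion. In particular $J_p^{\mathrm{ab}}$ has order $2$. Ellenberg and Venkatesh [EV] proved that $|\mathrm{Cl}(k)[3]|\ll_\epsilon|D_k|^{1/3+\epsilon}$ for every quadratic field $k$ of discriminant $D_k$. Hence
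$$
|J_p|\ll_\epsilon p^{1/3+\epsilon}. \tag{7}
$$

A cubic field of discriminant $\pm p$ has discriminant $p^*$ with $p$ odd. Since this is a fundamental discriminant, its Galois closure is unramified over $k_p$ and lies in $H_p$.

Put $H_2=\mathbb{Q}(\sqrt{-1},\sqrt2)$. The field of Theorem 5 is contained in the compositum of all the $H_q$. These fields are ramified at distinct primes, so they are linearly disjoint by Minkowski's theorem.

*Proof of Theorem 5.* We may assume that $p>3$. Choose a compositum $E$ of finitely many $H_q$, including $H_3$ and $H_p$, that contains $\alpha$. Let $F$ be the compositum of those with $q\ne p$. Then $\operatorname{Gal}(E/F)=J_p$, and $F$ is unramified at $p$ and contains the cube roots of unity. Since $p$ ramifies in $\mathbb{Q}(\alpha)$, we have $\alpha\notin F$.

Let $S$ be the set of conjugates of $\alpha$ over $\mathbb{Q}$, and let $W$ be the $F$-span of $1$ and $S$. As in Lemma 8, $W$ contains an eigenvector $x\notin F$ of $A_p$. Its cube is fixed by $A_p$. Also $x^3\notin F$, since otherwise $F(x)/F$ would be cyclic of degree $3$, and $J_p$ has no such quotient.

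Let $\chi$ be the quadratic character of $J_p$, and consider the $F$-linear map
$$
P(z)=\sum_{g\in J_p}\chi(g)\,g(z).
$$
We have $P(x^3)=|A_p|(x^3-\tau x^3)\ne0$, and $x^3\in W^3$. So there is a product $\mu$ of at most three elements of $S$ with
$$
y=P(\mu)\ne0 .
$$
The quotient $y/\sqrt{p^*}$ is fixed by $J_p$ and so lies in $F$. As $F$ is unramified at $p$,
$$
|y|_v\in p^{\frac12+\mathbb{Z}}\qquad\text{for every place }v\mid p\text{ of }E. \tag{8}
$$

Put $R_v=\max(1,\max_{z\in S}|z|_v)$. This depends only on the place of $\mathbb{Q}$ below $v$. If $R_v>1$ for $v\mid p$, then $R_v\ge p^{1/2}$, because $p$ has ramification index $2$ in $E$. In that case $h^*(\alpha)\ge\frac12\log p$, which is more than we need.

Otherwise $|y|_v\le1$ for $v\mid p$, and (8) improves this to $|y|_v\le p^{-1/2}$. At the other finite places $|y|_v\le R_v^3$, and at the infinite places $|y|_v\le|J_p|R_v^3$. The product formula gives
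$$
\tfrac12\log p\le\log|J_p|+3h^*(\alpha).
$$
Together with (7), this is the stated inequality.

Finally, if $h^*(\alpha)\le B$, then the Galois closure of $\mathbb{Q}(\alpha)$ is unramified outside a finite set depending only on $B$. Its group has exponent dividing $6$ and derived length at most $2$. Lemma 6 (ii) and Northcott's theorem give (N\*). ∎

## References

[BD] B. Blum-Smith and H. Derksen, *Generic orbits, normal bases, and generation degree for fields of rational invariants*, arXiv:2506.05650.

[BZ] E. Bombieri and U. Zannier, *A note on heights in certain infinite extensions of $\mathbb{Q}$*, Rend. Lincei (9) Mat. Appl. 12 (2001), 5–14.

[Ca] B. Castillo, *The Northcott property for composites of number fields of bounded degree*, arXiv:2605.27232.

[EV] J. S. Ellenberg and A. Venkatesh, *Reflection principles and bounds for class group torsion*, Int. Math. Res. Not. (2007), Art. ID rnm002.

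[Ka] S. Kala, *On the Northcott property for infinite nonabelian extensions*, arXiv:2612.42887.

[MTWY] S. H. Man, N. Technau, M. Widmer and P. Yatsyna, *Height lower bounds for elements of highly composite rings*, arXiv:2608.11904.

[Si] J. H. Silverman, *Lower bounds for height functions*, Duke Math. J. 51 (1984), 395–403.

[Wi] M. Widmer, *On certain infinite extensions of the rationals with Northcott property*, Monatsh. Math. 162 (2011), 341–353.
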